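\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde O}
\newcommand{\tOm}{\tilde\Omega}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Throughput Scaling of Covert Wireless Adhoc Networks with Arbitrary Power Control and Cooperating Wardens}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study covert communication in a random adhoc network with about $n$ legitimate nodes (LNs) and $n^{\kappa}$ warden nodes (WNs). Cho, Lee, and Tan bounded the throughput for $0<\kappa<1$ and non-cooperating WNs, assuming that all active LNs use the same average power. We prove an upper bound that holds for every scheme. It covers all $\kappa>0$ and allows the WNs to pool their observations over regions of any size. We also give schemes that need no secret key and attain this bound up to a factor $n^{\epsilon}$. For path loss exponents $\alpha\ge3$, they use channel knowledge only at the receivers. For $2<\alpha<3$, they use causal knowledge of the legitimate channels at the transmitters, as in the standard model of \"Ozg\"ur et al. In that model, the throughput exponent is thus determined in every regime with polynomially bounded observation windows. With receiver knowledge only and $2<\alpha<3$, the upper bound still holds, but we attain it only when the WNs pool subpolynomially many effective observations.
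\end{abstract}

\section{Introduction}
In covert communication, a message must reach its destination while a warden remains unable to tell whether anything was sent. On point-to-point channels, a warden that observes $l$ channel uses limits the message to order $\sqrt l$ bits \cite{Bash,Wang,Bloch}. Covert routing against collaborating wardens in finite networks was studied in \cite{Sheik}.

For large adhoc networks without wardens, the capacity scaling is attained by multi-hop (MH) \cite{GK}, hierarchical cooperation (HC) \cite{OLT}, or a hybrid of the two \cite{OJTL}. Cho, Lee, and Tan \cite{CLT} brought these schemes to a network with about $n$ legitimate nodes (LNs) and $n^\kappa$ warden nodes (WNs), where $0<\kappa<1$. Following \cite{Jeon}, they silence the LNs in a preservation region around each WN. Their upper bounds assume that all remaining LNs use the same average power. They leave three questions open: whether this assumption can be removed, what happens if the WNs cooperate, and what happens if the WNs outnumber the LNs.\footnote{Theorem and lemma numbers refer to the arXiv version of \cite{CLT}. To our recollection, the journal version also considers $\kappa\ge1$, but keeps the assumption and has matching bounds only for $\kappa<1$.} The later work \cite{Im} on mobile nodes also makes an equal-power assumption in its covertness-dependent upper bounds.

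In this paper, we address the three questions together. For the converse, we show that covertness limits the \emph{total} power of the network. We then show that no allocation of this total improves on the uniform one by more than a polylogarithmic factor. The main tool is a randomly placed cut that never separates two very close nodes. Averaging over cuts is familiar from bounds on transport capacity \cite{XK,AJV}, and our treatment of a single cut follows \cite{OLT,OJTL}. For achievability, we show that the unknown phases of the WNs' channels hide any signal of small enough peak power, and we give an HC scheme that respects a peak constraint. For path loss exponents below three, we replace the bursts of \cite{OLT} by repetitions over channel uses with matching phases. The idea of matching channel uses comes from ergodic interference alignment \cite{Nazer}.

Section~\ref{sec:problem} gives the model and Section~\ref{sec:results} the results. Achievability is proved in Section~\ref{sec:ach} and the converse in Section~\ref{sec:conv}. Section~\ref{sec:concl} lists what remains open.

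\section{Problem formulation}\label{sec:problem}

\subsection{Network Model}
The LNs and WNs form independent Poisson point processes of densities $n$ and $n^\kappa$ in a unit square, where $\kappa>0$. The LNs are matched uniformly at random into source-destination pairs. All locations are fixed and known to the LNs. We dilate the square to side $\sqrt n$, so that the LNs have density one and the typical spacing of the WNs is
\begin{equation}
r=n^{(1-\kappa)/2}.
\end{equation}
After the antenna gain and noise level are absorbed into the inputs $X_k$, the outputs of LN $i$ and WN $w$ at time $t$ are
\begin{align}
Y_i[t]&=\sum_{k\ne i}H_{ik}[t]X_k[t]+N_i[t], & H_{ik}[t]&=d_{ik}^{-\alpha/2}e^{j\theta_{ik}[t]},\\
Z_w[t]&=\sum_{k}H'_{wk}[t]X_k[t]+N'_w[t], & H'_{wk}[t]&=d_{wk}^{-\alpha/2}e^{j\theta'_{wk}[t]}.
\end{align}
Here $d$ denotes distance and $\alpha>2$. The phases are uniform, the noises are $\mathcal{CN}(0,1)$, and all of them are independent over links, nodes, and time. The per-node power limit of \cite{CLT} is $\Theta(n^{\alpha/2})$ in these units. Our schemes stay far below it and our converse does not use it.

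We consider two assumptions on channel state information (CSI).
\begin{itemize}
\item \emph{CSIR}: the LNs learn the phases $\theta_{ik}[t]$ after transmitting at time $t$. This is the setting of \cite{CLT}.
\item \emph{CSIT}: the LNs learn them before transmitting at time $t$. This is the setting of \cite{OLT,OJTL}.
\end{itemize}
In both cases, the phases $\theta'_{wk}[t]$ are unknown to everyone. An input may be any function of the node's message, its past outputs, the phases it knows, and a secret key shared by all LNs.

We write w.h.p.\ for ``with probability tending to one as $n\to\infty$.'' Logarithms are natural. The symbols $\tO$ and $\tOm$ hide factors that are polynomial in $\log n$ and do not depend on the window length $l$ defined below. All squares are axis-parallel.

\begin{lemma}\label{lem:count}
W.h.p., the number of LNs is between $n/2$ and $2n$, every square of side $1$ contains at most $\log n$ LNs, and every square of side $r$ contains at most $\log n$ WNs.
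\end{lemma}
\begin{proof}
The first claim is Poisson concentration. Each square in the other claims lies in a $2\times2$ group of grid squares of the same side. There are polynomially many groups, and a Poisson variable of mean at most $4$ exceeds $\log n$ with probability at most $(4e/\log n)^{\log n}=n^{-\omega(1)}$.
\end{proof}

We often sum over square rings. Suppose that every square of side $s$ contains at most $h$ nodes of some set. Let $d$ be the distance of a node from a given point, and let $d_0\le s$. The $i$th ring around the point holds $O(ih)$ nodes, so
\begin{equation}\label{eq:ring}
\sum_{d\ge d_0}d^{-\alpha}=O(hd_0^{-\alpha}),\qquad\text{and, if } s=1,\quad \sum_{d\ge d_0}d^{-2}=O\big(h(d_0^{-2}+\log n)\big).
\end{equation}

\subsection{Covertness Constraint}
A parameter $\zeta\in[0,\infty]$ describes the cooperation of the WNs. For finite $\zeta$, the network is cut into $\lceil n^{\zeta/2}\rceil^2$ equal squares, and the WNs in each square form a \emph{coalition}. Thus $\zeta=0$ means full cooperation. For $\zeta=\infty$, each WN is its own coalition, as in \cite{CLT}. Fix $\delta>0$ and let $l=l(n)\ge1$. For every coalition $\mathcal C$ and every window of $l$ consecutive channel uses, we require
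\begin{equation}\label{eq:covert}
D\big(Q_{Z_{\mathcal C}^l}\,\big\|\,Q_0^{\times l|\mathcal C|}\big)\le\delta,
\end{equation}
where $Q_{Z_{\mathcal C}^l}$ is the law of the coalition's outputs in the window and $Q_0=\mathcal{CN}(0,1)$.

\subsection{Goal of This Paper}
\begin{definition}
An aggregate throughput $T$ is achievable if, w.h.p., there are codes satisfying \eqref{eq:covert} with which all but $o(n)$ pairs communicate at rate $2T/n_{\mathrm l}$, where $n_{\mathrm l}$ is the number of LNs. The error probability must vanish as the blocklength grows with the network fixed.
\end{definition}
The remaining pairs are in outage, and their nodes may still act as relays. We seek the scaling of the largest achievable $T$.

\section{Main results}\label{sec:results}
Put
\begin{equation}
\nu=\min\{\kappa,1\},\qquad q=n^{\max\{\nu-\zeta,0\}},\qquad
P_0=\begin{cases}r^{\alpha-2},&\kappa\le1,\\ r^{\alpha},&\kappa>1,\end{cases}\qquad
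\rho=\frac{P_0}{\sqrt{ql}}.
\end{equation}
The number $q$ is the effective size of a coalition, and $\rho$ is the nearest-neighbor signal-to-noise ratio (SNR) that covertness permits. Define
\begin{equation}
\bar T=\begin{cases}
n^{2-\alpha/2}\rho,&2<\alpha<3,\\
\sqrt n\,\rho,&\alpha\ge3,\ \rho\le1,\\
\sqrt n\,\rho^{1/(\alpha-2)},&\alpha\ge3,\ \rho>1.
\end{cases}
\end{equation}
The following results hold for all $\kappa>0$ and $\zeta\in[0,\infty]$.

\begin{theorem}\label{thm:ach1}
Let $\alpha\ge3$ and $\epsilon>0$. With CSIR and no secret key, $T=\Omega(n^{-\epsilon}\bar T)$ is achievable. If $\rho\le1$, then $T=\tOm(\bar T)$ is achievable.
\end{theorem}

\begin{theorem}\label{thm:ach2}
Let $2<\alpha<3$ and $\epsilon>0$. With CSIT and no secret key, $T=\Omega(n^{-\epsilon}\bar T)$ is achievable. With CSIR and a secret key, $T=\Omega(n^{-\epsilon}\bar T/\sqrt{ql})$ is achievable.
\end{theorem}

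The converse places no restriction on how power is allocated across nodes or time.

\begin{theorem}\label{thm:conv}
Let $\alpha>2$. Every achievable throughput satisfies $T=\tO(\bar T)$. This holds with CSIR for every $l$, and with CSIT for $l\le n^{O(1)}$.
\end{theorem}

\begin{corollary}\label{cor}
The largest achievable throughput is $n^{o(1)}\bar T$ in each of the following cases:
\begin{enumerate}
\item CSIT, any $\alpha>2$, and $l\le n^{O(1)}$;
\item CSIR, $\alpha\ge3$, and any $l$;
\item CSIR, $2<\alpha<3$, and $ql=n^{o(1)}$.
\end{enumerate}
\end{corollary}

For $\kappa<1$ and $\zeta=\infty$, we have $\rho=n^{(1-\kappa)(\alpha-2)/2}/\sqrt l$. Theorem~\ref{thm:conv} then gives Theorems 3 and 4 of \cite{CLT} without their equal-power assumption, and with a polylogarithmic factor in place of $n^\epsilon$.

When the WNs outnumber the LNs, the permitted power decays like $r^\alpha$ instead of $r^{\alpha-2}$. For $\alpha\ge3$ and $\zeta=\infty$, the throughput is then $n^{1/2-\alpha(\kappa-1)/2}/\sqrt l$ up to polylogarithmic factors.

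Cooperation has the same effect as lengthening the window from $l$ to $ql$. For example, if $\alpha=4$, $\kappa=1/2$, and $l$ is fixed, full cooperation lowers the throughput exponent from $3/4$ to $5/8$. The factor $q$ never exceeds $n$, because for $\kappa>1$ only the WNs nearest to an LN contribute significantly.

\begin{remark}\label{rem:gap}
Corollary~\ref{cor} omits CSIR with $2<\alpha<3$ and polynomially large $ql$. For $\kappa<1$ and $\zeta=\infty$, Theorems 1 and 2 of \cite{CLT} state that $n^{-\epsilon}\bar T$ is achievable there. Together with Theorem~\ref{thm:conv}, they would settle that case. We do not rely on them, because we could not verify \cite[Lemma~9]{CLT}. Its proof lowers the SNR of the multiple-input multiple-output (MIMO) phase to some $s\ll1$, and lowers the cost of forwarding the received samples by the same factor $s$. However, for independent Gaussian inputs, a description of $O(s)$ bits per sample retains only $O(s^2)$ bits about the input, whereas order $s$ is needed. We have neither repaired this step nor disproved the claimed throughput.
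\end{remark}

\section{Achievability}\label{sec:ach}
We first choose the transmitting LNs and find a peak power at which any signaling is covert. We then construct schemes under that peak constraint. Throughout, $n$ is large and the event of Lemma~\ref{lem:count} holds.

\subsection{Preservation Region}
Call a length \emph{dyadic} if it equals $2^{-i}\sqrt n$ for an integer $i\ge0$. For dyadic $a$, the network is partitioned into \emph{$a$-cells} of side $a$. Two cells are \emph{adjacent} if they share a point. Let $a_0$ be the dyadic length in $[\log n,2\log n)$.

If $\kappa<1$, let $g$ be the dyadic length in $(r/(2\log^2n),\,r/\log^2n]$, and call the $g$-cells \emph{tiles}. A tile is \emph{open} if neither it nor any adjacent tile contains a WN. The LNs in open tiles are \emph{active}. If $\kappa\ge1$, an LN is active if no WN is within distance $r/\log^2n$ of it, and we set $g=a_0$. Only active LNs transmit. In both cases, they are at distance at least $r/(2\log^2n)$ from all WNs. The next lemma is proved in Appendix~\ref{app:outage}.

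\begin{lemma}\label{lem:pres}
The following hold w.h.p.
\begin{enumerate}
\item[(a)] For dyadic $a\ge a_0$, each $a$-cell contains either no active LN or $\tOm(a^2)$ of them.
\item[(b)] There is a set of \emph{served} pairs, comprising all but $o(n)$ pairs, whose endpoints are active and which has the following property. For each dyadic $a\in[a_0,g]$, one unit of data per served pair can be routed fractionally through adjacent $a$-cells that contain active LNs, with each cell carrying $\tO(a\sqrt n)$ units.
\end{enumerate}
\end{lemma}

\subsection{Transmit Power}
Let $\gamma_w=\sum_{k\text{ active}}d_{wk}^{-\alpha}$ be the total gain from the active LNs to WN $w$.

\begin{lemma}\label{lem:gain}
Every coalition satisfies $\sum_{w\in\mathcal C}\gamma_w=\tO(q/P_0)$ and $\sum_{w\in\mathcal C}\gamma_w^2=\tO(q/P_0^2)$.
\end{lemma}
\begin{proof}
A coalition is covered by $O(q)$ squares of side $\max\{1,r\}$. It therefore suffices to prove $\sum_{w\in A}\gamma_w=\tO(1/P_0)$ for each such square $A$.

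Let $\kappa\le1$. A square of side $r$ contains $\tO(r^2)$ LNs, so \eqref{eq:ring} gives $\gamma_w=\tO(r^{2-\alpha})$. The claim follows since $A$ contains at most $\log n$ WNs.

Let $\kappa>1$. There are $\tO(1)$ active LNs within distance one of $A$. By \eqref{eq:ring} applied to the WNs, each contributes $\tO(r^{-\alpha})$ to the sum. The other LNs together contribute $\tO(1)$ at each of the $\tO(r^{-2})$ WNs in $A$. Finally, $r^{-2}\le r^{-\alpha}$.
\end{proof}

\begin{lemma}\label{lem:power}
There is a power $P^*\le\rho$ with $P^*=\tOm(\rho)$ such that \eqref{eq:covert} holds for every scheme in which only active LNs transmit and $|X_k[t]|^2\le P^*$ always.
\end{lemma}
\begin{proof}
Appendix~\ref{app:chi} shows the following. If $S=\sum_kc_ke^{j\phi_k}$ has independent uniform phases, $\sum_k|c_k|^2\le\iota$ with $\iota^2\le1/2$, and $N\sim Q_0$ is independent of $S$, then
\begin{equation}\label{eq:chi}
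D(Q_{S+N}\|Q_0)\le2\iota^2.
\end{equation}
The inputs are independent of the WNs' phases and noises. Given all inputs, the variables $Z_w[t]$ are therefore independent over $w$ and $t$, and each has the form above with $\iota=P^*\gamma_w$. By convexity of relative entropy, the left side of \eqref{eq:covert} is at most
\[
2l(P^*)^2\sum_{w\in\mathcal C}\gamma_w^2=\tO\big((P^*/\rho)^2\big).
\]
Choose $P^*$ so that this is at most $\min\{\delta,1\}$, which also ensures $\iota^2\le1/2$.
\end{proof}

\subsection{HC Scheme Under a Peak Constraint}
We analyze a slightly more general \emph{auxiliary network}. Its gains are $d_{ik}^{-\alpha/2}U_{ik}[t]$, where the $U_{ik}[t]$ are i.i.d., have zero mean, satisfy $1/2\le|U_{ik}[t]|\le1$, and are known to the receivers. Only active LNs transmit, with $|X_k[t]|^2\le P$.

A \emph{demand of scale $a$ and load $B$} is a collection of bit strings, each to be sent between two active LNs in equal or adjacent $a$-cells, such that every LN sends at most $B$ bits and receives at most $B$ bits. Let $\tau(a)$ be the infimum of the numbers $\tau$ for which every such demand can be delivered reliably in $\tau B+o(B)$ channel uses as $B\to\infty$. Rounding and padding of strings cost $o(B)$ and are ignored below.

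\begin{lemma}\label{lem:HC}
Fix $\eta>0$.
\begin{enumerate}
\item[(a)] $\tau(a_0)=\tO(\max\{1,1/P\})$.
\item[(b)] If $a\ge a_0$ is dyadic and $P\ge n^{3\eta}a^{\alpha-2}$, then $\tau(a)=\tO(n^{2\eta})$.
\end{enumerate}
The schemes consist of a number of stages that does not depend on $B$, and all inputs of a stage are determined when it begins.
\end{lemma}
\begin{proof}
We use the three phases of \cite{OLT}, with binary inputs and matched filters.

At scale $a$, the $a$-cells take turns in a $5\times5$ reuse pattern. In its turn, a cell serves one string whose sender it contains, using antipodal symbols of total power at most $(3a)^\alpha$. The $i$th ring of simultaneously transmitting cells has at most $8i$ members, each at distance at least $(5i-2)a\ge3ia$ from the intended receivers. Given the inputs, interference plus noise at a receiver thus has zero mean and variance at most $c=1+8\sum_{i\ge1}i^{1-\alpha}$.

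It suffices to detect each symbol with error probability at most $0.1$, independently over time given the inputs. A binary code of relative distance $0.3$ and positive rate, which exists by the Gilbert--Varshamov bound, then gives reliable transmission.

(a) The sender transmits directly with power $\min\{P,1\}$. The received amplitude is at least $\frac12\min\{P,1\}^{1/2}(3a_0)^{-\alpha/2}$. By Chebyshev's inequality, $\tO(\max\{1,1/P\})$ coherently combined repetitions give the required error probability. Each $a_0$-cell has $\tO(B)$ bits to send, which proves (a).

(b) Choose dyadic lengths $a_0<a_1<\dots<a_J=a$ with $a_i/a_{i-1}\le n^\eta$ and $J=O(1/\eta)$. Since $P\ge1$, we have $\tau(a_0)=\tO(1)$. It remains to prove
\begin{equation}\label{eq:rec}
\tau(a_i)=\tO\big(\tau(a_{i-1})+n^{2\eta}\big).
\end{equation}
Write $b=a_{i-1}$. Strings between equal or adjacent $b$-cells form a demand of scale $b$. For the others, use Lemma~\ref{lem:pres}(a) to fix $M=\tOm(b^2)$ active LNs, called \emph{antennas}, in every $b$-cell that contains an active LN. Consider a string from a $b$-cell $C$ to a $b$-cell $C'$ at distance $d$, where $b\le d\le3a_i$.

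\emph{Phase 1.} The sender splits the string evenly among the antennas of $C$. A $b$-cell contains $\tO(b^2)$ senders, so all these transfers form a demand of scale $b$ and load $\tO(B)$.

\emph{Phase 2.} Using the reuse pattern at scale $a_i$, the antennas of $C$ encode their shares separately and transmit simultaneously, each with power $d^\alpha/M$. This power is $\tO(n^{2\eta}a_i^{\alpha-2})$, hence at most $P$. Let $x_k=\pm1$ be the symbol of antenna $k$, and consider
\[
\Gamma_k=\frac1{\sqrt M}\Re\sum_{u}\frac{\overline{U_{uk}}}{|U_{uk}|}Y_u,
\]
where $u$ ranges over the antennas of $C'$. All distances $d_{uk}$ lie in $[d,4d]$. Given the inputs and $(U_{uk})_u$, the variable $x_k\Gamma_k$ therefore has mean at least $2^{-\alpha-1}$. Its variance is at most $c+1$, because the remaining terms are centered and independent over $u$. A constant number of repetitions gives error probability at most $0.05$, with a constant margin. Thus a cell sends $\Omega(M)$ bits per channel use. It has $\tO(a_i^2B)$ bits to send, so this phase takes $\tO(n^{2\eta}B)$ channel uses.

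\emph{Phase 3.} Each antenna of $C'$ clips the real and imaginary parts of its samples to $[-n,n]$, rounds them to multiples of $1/n$, and sends them to the recipient of the string. The recipient computes the $\Gamma_k$ and decodes. Since $\E|Y_u|^2\le c+1$ and $M\le2n$, clipping affects a given decision with probability $O(1/n)$. Rounding changes $\Gamma_k$ by $O(n^{-1/2})$. The error probability therefore stays below $0.1$. Each bit of the string generates $O(\log n)$ bits of samples, spread evenly over the antennas. These transfers again form a demand of scale $b$ and load $\tO(B)$.

This proves \eqref{eq:rec}. The number of levels is constant, so (b) follows.
\end{proof}

\subsection{Detoured Hybrid HC-MH Scheme}
We now prove Theorem~\ref{thm:ach1}. The actual network with $P=P^*$ is an auxiliary network, and every scheme for it is covert by Lemma~\ref{lem:power}.

Take a dyadic $a\in[a_0,g]$ and the routes of Lemma~\ref{lem:pres}(b). In each round, every served pair injects $B$ bits and all data in transit advance by one cell. The data held by a cell are spread evenly over its $\tOm(a^2)$ active LNs. A round is then a demand of scale $a$ and load $\tO(B\sqrt n/a)$. Over many rounds, we achieve
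\begin{equation}\label{eq:hybrid}
T=\tOm\big(a\sqrt n/\tau(a)\big).
\end{equation}
The choice $a=a_0$ gives $T=\tOm(\sqrt n\min\{1,\rho\})$, which proves the theorem for $\rho\le1$.

Suppose that $\rho>1$, which forces $\kappa<1$. Let $a$ be the largest dyadic length with $a^{\alpha-2}\le n^{-3\eta}P^*$. If $a<a_0$, then $\rho=\tO(n^{3\eta})$, and the previous choice is within a factor $n^{O(\eta)}$ of $\bar T$. Otherwise, $P^*\le r^{\alpha-2}$ implies $a\le g$. Lemma~\ref{lem:HC}(b) and \eqref{eq:hybrid} then give $T\ge n^{-O(\eta)}\sqrt n\,\rho^{1/(\alpha-2)}$. Taking $\eta$ small completes the proof.

\subsection{Network-Wide HC Scheme}
We now prove Theorem~\ref{thm:ach2}. Let $P=n^{3\eta+\alpha/2-1}$. The traffic of the served pairs is a demand of scale $\sqrt n$. By Lemma~\ref{lem:HC}(b), an auxiliary network with peak power $P$ supports throughput $\tOm(n^{1-2\eta})$. Since $P>P^*$, we must realize this network covertly.

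\subsubsection{With CSIT}
Let $L=\lceil P/P^*\rceil$. The \emph{pattern} of a channel use records, for every pair of LNs, which quadrant of the circle contains $\theta_{ik}[t]$. Assign an independent uniform pattern to each use of the auxiliary network. To realize that use, the LNs send $X_k/\sqrt L$ in $L$ actual channel uses having the assigned pattern. Each receiver adds its $L$ outputs and divides by $\sqrt L$. It obtains
\[
\sum_{k\ne i}d_{ik}^{-\alpha/2}U_{ik}X_k+N_i,\qquad U_{ik}=\frac1L\sum_{t}e^{j\theta_{ik}[t]},\quad N_i\sim\mathcal{CN}(0,1).
\]
The $U_{ik}$ are i.i.d.\ over links and auxiliary uses, and they have zero mean. They satisfy $\cos(\pi/4)\le|U_{ik}|\le1$, because the averaged phases share a quadrant. We have thus realized an auxiliary network.

The uses within a stage can be served in any order, and there are finitely many patterns. By the law of large numbers, a stage of $m$ auxiliary uses is completed in $(1+o(1))Lm$ actual uses, with probability tending to one as $m\to\infty$. The actual inputs have peak power at most $P^*$, so Lemma~\ref{lem:power} gives covertness for every assignment of patterns. We may therefore fix an assignment with vanishing error probability, and no key is needed. The throughput is
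\[
\tOm(n^{1-2\eta}/L)=\tOm(n^{2-\alpha/2-5\eta}\rho).
\]

\subsubsection{With CSIR}
Use the key to select each channel use independently with probability $p$. Run the scheme at peak power $P$ on the selected uses, and stay silent otherwise. Condition on the inputs and the WNs' phases, and use $D(\mathcal{CN}(s,1)\|Q_0)=|s|^2$. By convexity and Lemma~\ref{lem:gain}, the left side of \eqref{eq:covert} is at most
\[
lpP\sum_{w\in\mathcal C}\gamma_w=\tO(lpPq/P_0).
\]
Hence some $p=\tOm(P_0/(qlP))$ is covert. The throughput is $\tOm(pn^{1-2\eta})=\tOm(n^{-5\eta}\bar T/\sqrt{ql})$. Taking $\eta$ small proves both parts of Theorem~\ref{thm:ach2}.

\section{Converse}\label{sec:conv}
Fix any covert code of blocklength $m\ge l$, and let $P_k=\frac1m\sum_t\E|X_k[t]|^2$. We first bound $\sum_kP_k$. We then choose a cut according to the power allocation of the code.

\subsection{A Necessary Condition for Covertness}
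\begin{lemma}\label{lem:total}
W.h.p., every covert code satisfies $\sum_kP_k=\tO(n\rho)$.
\end{lemma}
\begin{proof}
The first step is the second-moment argument of \cite{Wang,CLT}. Fix a window. Let $P_k'$ be the average power of LN $k$ in it, and put $\iota_w=\sum_kd_{wk}^{-\alpha}P_k'$. The WNs' phases are independent of the inputs, so $\E|Z_w[t]|^2$ has average $1+\iota_w$ over the window.

Let $\psi(x)=x-\log(1+x)$. Since the Gaussian law maximizes entropy, a variable with second moment $1+x$ has relative entropy at least $\psi(x)$ from $Q_0$. Relative entropy from a product measure is superadditive, and $\psi$ is convex. Thus \eqref{eq:covert} implies
\[
l\sum_{w\in\mathcal C}\psi(\iota_w)\le\delta.
\]
In particular, $\iota_w=O(1)$. As $\psi(x)\ge x^2/(2(1+x))$, we obtain
\begin{equation}\label{eq:l2}
\sum_{w\in\mathcal C}\iota_w^2=O(1/l)\quad\text{for every coalition }\mathcal C.
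\end{equation}

Partition the network into equal squares of side between $r\log n$ and $2r\log n$. Each has no WN with probability at most $e^{-\log^2n}$, so w.h.p.\ all contain one. Choose one WN from each square that contains an LN, and call the resulting set $\mathcal W$. Then $|\mathcal W|\le2n^\nu$, and $\mathcal W$ meets $O(n^\nu/q)$ coalitions. By \eqref{eq:l2} and the Cauchy--Schwarz inequality,
\[
\sum_{w\in\mathcal W}\iota_w=O\big(n^\nu/\sqrt{ql}\big).
\]
Every LN is within distance $3r\log n$ of a member of $\mathcal W$. Hence
\[
\sum_kP'_k\le(3r\log n)^\alpha\sum_{w\in\mathcal W}\iota_w=\tO\big(r^\alpha n^\nu/\sqrt{ql}\big)=\tO(n\rho).
\]
The block is covered by at most $2m/l$ windows, which proves the lemma.
\end{proof}

\subsection{Cutset Bound}
A fixed straight cut is not sufficient, since a code may concentrate its power near that cut. A random straight cut is not sufficient either, since a code may concentrate its power on very close pairs of nodes. We therefore use a random cut that keeps such pairs together.

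\subsubsection{The Cuts}
Let $d_0=1/(4\log n)$. Join two LNs if their distance is less than $d_0$, and call the connected components \emph{clusters}. Every cluster has diameter at most $1/2$. Otherwise, a path starting at one of its nodes would place more than $\log n$ LNs in the unit square centered at that node, contradicting Lemma~\ref{lem:count}.

Let $\hat x_k$ be the smallest horizontal coordinate in the cluster of LN $k$. For $u\in[0.4\sqrt n,0.6\sqrt n]$ and a width $W\in\{0\}\cup[1,\infty)$, define
\[
\mathcal S=\{k:\hat x_k\le u\},\qquad \mathcal D_1=\{i:u<\hat x_i\le u+W\},\qquad \mathcal D_2=\{i:\hat x_i>u+W\},
\]
and let $\mathcal D=\mathcal D_1\cup\mathcal D_2$. By Lemma~\ref{lem:count}, $|\mathcal D_1|=\tO(W\sqrt n)$. Any two LNs on opposite sides of the cut are at distance at least $d_0$.

For $k\in\mathcal S$, put $\Delta_k=1+W+u-\hat x_k$. If $i\in\mathcal D_2$, then
\begin{equation}\label{eq:dist}
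d_{ik}\ge\max\{d_0,\ \Delta_k-3/2\}\ge d_0\Delta_k/2.
\end{equation}

\subsubsection{The Flow Across One Cut}
W.h.p., at least $n/20$ pairs have their source in the left third of the network and their destination in the right third. All our cuts separate these pairs, and all but $o(n)$ of them communicate.

Let $V$ denote their messages. Let $\mathcal F$ consist of the other messages, the key, and all the phases $\theta_{ik}[t]$. Given $\mathcal F$ and the past outputs in $\mathcal D$, the current inputs in $\mathcal D$ are determined. The chain rule and the Gaussian entropy bound therefore give
\begin{equation}\label{eq:cut}
I(V;Y_{\mathcal D}^m\mid\mathcal F)\le\sum_{t=1}^m\sum_{i\in\mathcal D}\E\log(1+s_i[t]),\qquad
s_i[t]=\E\Big[\Big|\sum_{k\in\mathcal S}H_{ik}[t]X_k[t]\Big|^2\,\Big|\,H[t]\Big].
\end{equation}
By Fano's inequality, the left side is $\Omega(mT)$ for large $m$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:total} give the crude bound
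\begin{equation}\label{eq:crude}
\frac1m\sum_t\E s_i[t]\le2nd_0^{-\alpha}\sum_kP_k\le n^{O(1)}.
\end{equation}
By Jensen's inequality, $\mathcal D_1$ thus contributes $\tO(mW\sqrt n)$ to \eqref{eq:cut}.

For $\mathcal D_2$, we normalize the channel matrix, as in \cite{OLT}. Let $F[t]$ have entries
\[
F_{ik}[t]=H_{ik}[t]\Delta_k^{\alpha/2-1},\qquad i\in\mathcal D_2,\ k\in\mathcal S.
\]
By \eqref{eq:dist}, $|F_{ik}[t]|^2\le(2/d_0)^{\alpha-2}d_{ik}^{-2}$. By \eqref{eq:ring}, every row sum and column sum of $(|F_{ik}[t]|^2)$ is at most some $\sigma^2=\tO(1)$.

With CSIR, the inputs at time $t$ are independent of $H[t]$, so
\begin{equation}\label{eq:far}
\sum_{i\in\mathcal D_2}\E s_i[t]=\sum_{k\in\mathcal S}\sum_{i\in\mathcal D_2}d_{ik}^{-\alpha}\,\E|X_k[t]|^2\le\sigma^2\sum_{k\in\mathcal S}\Delta_k^{2-\alpha}\,\E|X_k[t]|^2.
\end{equation}
Since $\log(1+x)\le x$, this bounds the contribution of $\mathcal D_2$ at time $t$.

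With CSIT, we use \cite[Theorem~1.5]{Tropp}. It states that, for fixed $n_1\times n_2$ matrices $B_h$ and independent uniform signs $\xi_h$,
\[
\Pr\Big(\Big\|\sum_h\xi_hB_h\Big\|\ge x\Big)\le(n_1+n_2)e^{-x^2/(2v)},\qquad
v=\max\Big\{\Big\|\sum_hB_hB_h^*\Big\|,\Big\|\sum_hB_h^*B_h\Big\|\Big\}.
\]
The entries of $F[t]$ are independent and symmetric. We condition on them up to sign, and apply the bound with one matrix per entry, for which $v\le\sigma^2$. This gives $\|F[t]\|\le2\sigma\log n$ outside an event of probability $\beta\le2ne^{-2\log^2n}$.

Outside that event, the contribution of $\mathcal D_2$ is at most the right side of \eqref{eq:far} multiplied by $4\log^2n$. On that event, we use $\log(1+x)\le\sqrt x$, the Cauchy--Schwarz inequality, and \eqref{eq:crude}. The resulting contribution per channel use is at most $n^{O(1)}\sqrt\beta=n^{-\omega(1)}$. This is $o(\bar T)$ when $l\le n^{O(1)}$.

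In both cases, we have shown that, for every $u$,
\begin{equation}\label{eq:onecut}
T=\tO\Big(W\sqrt n+\sum_{k\in\mathcal S}\Delta_k^{2-\alpha}P_k\Big)+o(\bar T).
\end{equation}

\subsubsection{Averaging Over the Cuts}
Now let $u$ be uniform on $[0.4\sqrt n,0.6\sqrt n]$. For every LN $k$, wherever it is located,
\[
\E_u\big[\mathbf 1\{k\in\mathcal S\}\Delta_k^{2-\alpha}\big]\le\frac5{\sqrt n}\int_0^{\sqrt n}(1+W+x)^{2-\alpha}\,\mathrm dx.
\]
The powers $P_k$ do not depend on $u$. Averaging \eqref{eq:onecut} and applying Lemma~\ref{lem:total}, we get
\[
T=\tO\Big(W\sqrt n+\rho\sqrt n\int_0^{\sqrt n}(1+W+x)^{2-\alpha}\,\mathrm dx\Big)+o(\bar T).
\]
If $\alpha\le3$, take $W=0$. The integral is then $\tO(n^{(3-\alpha)/2})$, so $T=\tO(n^{2-\alpha/2}\rho)$. If $\alpha>3$, the integral is $O((1+W)^{3-\alpha})$. In that case, take $W=0$ for $\rho\le1$, and $W=\rho^{1/(\alpha-2)}$ for $\rho>1$. Each choice gives $T=\tO(\bar T)$, which proves Theorem~\ref{thm:conv}.

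\section{Conclusion and Future Work}\label{sec:concl}
We proved an upper bound on the covert throughput that holds under arbitrary power control, for any polynomial number of WNs, and for cooperation over regions of any size. The bound has the correct exponent for all $\alpha>2$ with CSIT, and for all $\alpha\ge3$ with CSIR. The following problems remain.
\begin{itemize}
\item With CSIR, $2<\alpha<3$, and polynomially large $ql$, our bounds differ by a factor $\sqrt{ql}$. In view of Remark~\ref{rem:gap}, we suspect that the cutset bound is not attainable there, but we have no proof.
\item Our bounds differ by a polylogarithmic factor in the MH regime, and by $n^{\epsilon}$ when HC is used. The exact order is unknown.
\item We placed the WNs at random. Adversarially placed WNs could form barriers, and the scaling may then be different.
\end{itemize}

\appendices

\section{Proof of \eqref{eq:chi}}\label{app:chi}
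For a uniform phase $\phi$ and real $x$, we have $\E e^{x\cos\phi}=\sum_{i\ge0}(x^2/4)^i/(i!)^2\le e^{x^2/4}$. Hence, for every $z\in\mathbb C$,
\begin{equation}\label{eq:mgf}
\E e^{2\Re(\bar Sz)}\le e^{\iota|z|^2}.
\end{equation}
The density of $S+N$ with respect to $Q_0$ is $f(z)=\E e^{2\Re(\bar Sz)-|S|^2}$. Let $S'$ be an independent copy of $S$, and let $\xi\sim Q_0$ be independent of both. Gaussian integration and two applications of \eqref{eq:mgf} give
\[
\E f(\xi)^2=\E e^{2\Re(\bar SS')}\le\E e^{\iota|S|^2}=\E e^{2\sqrt\iota\Re(\bar S\xi)}\le\E e^{\iota^2|\xi|^2}=\frac1{1-\iota^2}.
\]
By Jensen's inequality, $D(Q_{S+N}\|Q_0)\le\log\E f(\xi)^2\le-\log(1-\iota^2)$. This is at most $2\iota^2$ when $\iota^2\le1/2$.

\section{Outage Fraction and Detours}\label{app:outage}
We prove Lemma~\ref{lem:pres}. We use the fact that a Poisson variable of mean at least $(1-o(1))a_0^2$ falls below $a_0^2/2$ with probability $e^{-\Omega(\log^2n)}$.

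\subsection{The Case $\kappa<1$}
Let $G$ be the dyadic length in $(r/8,r/4]$, and call the $G$-cells \emph{blocks}. A block has $G/g$ rows and $G/g$ columns of tiles, where $\frac18\log^2n\le G/g\le\frac12\log^2n$. Call a row or column \emph{clear} in a block if all its tiles in that block are open.

The WNs that can close a tile in two side-by-side blocks lie in a square of side $r$. There are at most $\log n$ of them, and each affects at most three rows and three columns. Hence all but a fraction $24/\log n$ of the rows are clear in both blocks. The same holds for the columns of vertically neighboring blocks. In particular, every block contains an open tile.

W.h.p., every $a_0$-cell contains at least $a_0^2/2$ LNs. Consider an $a$-cell that contains an active LN. If $a\le g$, it lies in an open tile. If $g<a\le G$, it contains an open tile. If $a>G$, it contains an open tile in each of its blocks. In all cases, it has at least $(g/G)^2a^2/2$ active LNs, which proves (a).

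Serve a pair if both endpoints lie in rows that are clear in their blocks. The excluded area is at most a fraction $24/\log n$ of the network, and it is independent of the LNs. Thus $o(n)$ pairs are in outage w.h.p.

Fix one clear row and one clear column in each block. Also fix a common clear row for every two side-by-side blocks, and a common clear column for every two vertically neighboring blocks. Call these rows and columns \emph{roads}. Within a block, every row road crosses every column road, so the roads in a block are connected to each other and to those of its neighbors. A road consists of $g/a$ parallel \emph{lanes} of $a$-cells, which we number from the left or from the bottom. Lanes with the same number cross whenever their roads do.

Give each served pair the path of blocks that runs first horizontally and then vertically. Split its data evenly among the $g/a$ lane numbers. Each part leaves the source along the source's horizontal line of $a$-cells until it meets its lane in a column road. It follows lanes with that number through the path of blocks, and reaches the destination along the destination's horizontal line. Loops are deleted. All cells used lie in open tiles.

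A block is used only by pairs whose source is in its row of blocks or whose destination is in its column of blocks. There are $\tO(G\sqrt n)$ such pairs. A cell belongs to lanes of at most two numbers, so its load from the lanes is $\tO(G\sqrt n\cdot a/g)=\tO(a\sqrt n)$. The initial and final segments add $\tO(aG)$. This proves (b).

\subsection{The Case $\kappa\ge1$}
By Lemma~\ref{lem:count}, there are $O(a_0^2r^{-2}\log n)$ WNs within distance one of any $a_0$-cell. Each excludes an area of $\pi r^2/\log^4n$, so only a fraction $O(1/\log^3n)$ of the cell is excluded. Conditioning on the WNs, we find that w.h.p.\ every $a_0$-cell contains at least $a_0^2/2$ active LNs, and that $o(n)$ LNs are inactive. This proves (a). Serve the pairs whose endpoints are both active, and route their data horizontally and then vertically through the $a_0$-cells. Each cell carries $\tO(a_0\sqrt n)$ units, which proves (b).

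\begin{thebibliography}{99}
\bibitem{Bash} B.~A. Bash, D.~Goeckel, and D.~Towsley, ``Limits of reliable communication with low probability of detection on AWGN channels,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~31, no.~9, 2013.
\bibitem{Wang} L.~Wang, G.~W. Wornell, and L.~Zheng, ``Fundamental limits of communication with low probability of detection,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, 2016.
\bibitem{Bloch} M.~R. Bloch, ``Covert communication over noisy channels: A resolvability perspective,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~5, 2016.
\bibitem{Sheik} A.~Sheikholeslami, M.~Ghaderi, D.~Towsley, B.~A. Bash, S.~Guha, and D.~Goeckel, ``Multi-hop routing in covert wireless networks,'' \emph{IEEE Trans. Wireless Commun.}, vol.~17, no.~6, 2018.
\bibitem{GK} P.~Gupta and P.~R. Kumar, ``The capacity of wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~2, 2000.
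\bibitem{OLT} A.~\"Ozg\"ur, O.~L\'ev\^eque, and D.~Tse, ``Hierarchical cooperation achieves optimal capacity scaling in ad hoc networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~10, 2007.
\bibitem{OJTL} A.~\"Ozg\"ur, R.~Johari, D.~Tse, and O.~L\'ev\^eque, ``Information-theoretic operating regimes of large wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~1, 2010.
\bibitem{CLT} K.-H. Cho, S.-H. Lee, and V.~Y.~F. Tan, ``Throughput scaling of covert communication over wireless adhoc networks,'' arXiv:1906.12092, 2019. Journal version: \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~12, 2020.
\bibitem{Jeon} S.-W. Jeon, N.~Devroye, M.~Vu, S.-Y. Chung, and V.~Tarokh, ``Cognitive networks achieve throughput scaling of a homogeneous network,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, 2011.
\bibitem{Im} H.-S. Im and S.-H. Lee, ``Mobility-assisted covert communication over wireless ad hoc networks,'' \emph{IEEE Trans. Inf. Forensics Security}, vol.~16, pp.~1768--1781, 2021.
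\bibitem{XK} L.-L. Xie and P.~R. Kumar, ``A network information theory for wireless communication: Scaling laws and optimal operation,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~5, 2004.
\bibitem{AJV} S.~H.~A. Ahmad, A.~Jovi\v{c}i\'c, and P.~Viswanath, ``On outer bounds to the capacity region of wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~6, 2006.
\bibitem{Nazer} B.~Nazer, M.~Gastpar, S.~A. Jafar, and S.~Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~10, 2012.
\bibitem{Tropp} J.~A. Tropp, ``User-friendly tail bounds for sums of random matrices,'' \emph{Found. Comput. Math.}, vol.~12, no.~4, 2012.
\end{thebibliography}

\end{document}
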